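\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\U}{{\rm U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\vspace*{15mm}
{\LARGE $(2,0)$ theory on Taub-NUT: Non-linear\\[2mm] rigidity of the chiral modes}

\vspace*{15mm}{\bf Abstract:}
\end{center}
We study the five-dimensional Yang-Mills equation obtained by reducing $(2,0)$ theory along the circle fibre of the Taub-NUT space, for any compact gauge group. It has chiral solutions concentrated near the locus $W$ where the fibre shrinks. We prove that these are the only regular solutions of finite energy that stay concentrated around a point moving along $W$. No symmetry, smallness or BPS condition is assumed. In particular, there are no static solitons, breathers or massive travelling waves. More generally, for every regular solution that exists for all positive times, the energy that stays near $W$ and moves slower than light decays in a time-averaged sense. Under a uniform bound on the fields, the solution near $W$ relaxes to the chiral profile in the same sense. The proofs rest on an exact monotonicity formula adapted to the Taub-NUT geometry.

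\vspace*{8mm}
\hrule
\tableofcontents
\vspace*{6mm}
\hrule

\section{Introduction}

In this note we take up the problem, considered by Ohlsson in~\cite{Ohlsson}, of finding the gauge fields that are localized at the singularity of a circle fibration. The setting is $(2,0)$ theory on $M_6=\RR^{1,1}\times TN$, where $TN$ is the Taub-NUT space. Reduction along the fibre gives a Yang-Mills theory on $M_5=M_6/\U(1)$ with a position-dependent coupling and a topological term~\cite{LinanderOhlsson}. The fibre shrinks along a surface $W\cong\RR^{1,1}$, where anomaly cancellation calls for chiral degrees of freedom~\cite{Witten}. Ohlsson solved the abelian equations for spherically symmetric fields of zero two-dimensional mass. He found one regular family of finite action, a chiral wave built from the harmonic two-form of $TN$.

Several extensions are known. Lambert and Owen~\cite{LambertOwen} constructed the non-abelian chiral waves, for any number of centres, by solving the BPS conditions. Gustavsson~\cite{Gustavsson} studied the supersymmetric coupling to the WZW model on $W$. In the abelian theory the normalizable modes are governed by the Hodge Laplacian of $TN$. Its $L^2$ kernel is known~\cite{HHM}, and Acharya, Cabrera, Corbo and Lotay~\cite{ACCL} recently showed that it has no other $L^2$ eigenforms, again for any number of centres. These results leave open whether the non-linear theory has further localized solutions that are not BPS.

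The question cannot be settled by linearization. In $3+1$ dimensions, Yang-Mills lumps are excluded by the scaling arguments of Coleman~\cite{Coleman} and of Glassey and Strauss~\cite{GlasseyStrauss}. In flat $4+1$ dimensions, however, every instanton is a static lump, although the linear theory has no normalizable modes.

Our purpose is to show that on Taub-NUT the only lumps are the chiral waves, for every compact gauge group and at every energy (Theorem~\ref{thm:class}). We deduce this from a decay estimate that holds for all regular solutions, whether or not they radiate (Theorem~\ref{thm:decay}). For uniformly bounded solutions we also show that the field left behind near $W$ has the chiral profile (Theorem~\ref{thm:relax}). The method comes from the monotonicity formula used by Oh and Tataru~\cite{OhTataru} for Yang-Mills fields on flat $\RR^{1,4}$, which follows work on wave maps~\cite{SterbenzTataru}. The flat formula cannot control the magnetic field, because of the instantons. The new ingredient here is a vector field on the Taub-NUT background for which the formula controls every component of the field strength.

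The note is organized as follows. Section 2 recalls the equation of motion on a circle fibration and derives the stress tensor identity that we need. In section 3 we specialize to Taub-NUT, define regular solutions and characterize the chiral waves. Section 4 contains the monotonicity formula and the decay estimate, and section 5 applies them to localized solutions.

\section{Yang-Mills theory on circle fibrations}

Consider a circle fibration $M_6\to M_5$ with metric
\begin{equation}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+R^2(d\varphi+\theta)^2
\end{equation}
and curvature $\cF=d\theta$. Let $G$ be a compact Lie group. We fix an invariant positive inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra and write $D_\mu=\pd_\mu+[A_\mu,\cdot\,]$. As in~\cite{Ohlsson}, we consider only the gauge field and set the scalars and fermions to zero. Away from the singular fibres the equation of motion is~\cite{LinanderOhlsson,LambertOwen}
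\begin{equation}\label{eq:eom}
D_\mu\Big(\frac{\sqrt{-g}}{R}F^{\mu\nu}\Big)+\frac14\,\varepsilon^{\nu\alpha\beta\gamma\delta}\cF_{\alpha\beta}F_{\gamma\delta}=0\,,
\end{equation}
where $\varepsilon$ is the permutation symbol. For $G=\U(1)$ this is the equation studied in~\cite{Ohlsson}.

We include the volume factor in the Yang-Mills Lagrangian and in its stress tensor,
\begin{equation}
\cL=-\frac{\sqrt{-g}}{4R}\langle F_{\alpha\beta},F^{\alpha\beta}\rangle\,,\qquad
\cT_{\mu\nu}=\frac{\sqrt{-g}}{R}\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle+g_{\mu\nu}\cL\,.
\end{equation}
This is a positive multiple of the usual stress tensor. It therefore obeys the dominant energy condition: $\cT(X,Y)\geq0$ for future-directed causal vectors $X$ and $Y$.

Let $X$ be a vector field. By the Bianchi identity,
\begin{equation}
\pd_\mu(\cT^\mu{}_\nu X^\nu)=\cT^{\mu\nu}\nabla_\mu X_\nu-\cL\,X(\log R)
+\Big\langle X^\nu F_{\nu\alpha},D_\mu\Big(\frac{\sqrt{-g}}{R}F^{\mu\alpha}\Big)\Big\rangle\,.
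\end{equation}
By (\ref{eq:eom}), the last term is proportional to the five-form $\langle\iota_XF\wedge F\rangle\wedge\cF$. Since six-forms vanish on $M_5$, this form equals $-\frac12\langle F\wedge F\rangle\wedge\iota_X\cF$. Hence, whenever $\iota_X\cF=0$, the topological term drops out and
\begin{equation}\label{eq:noether}
\pd_\mu(\cT^\mu{}_\nu X^\nu)=\Theta_X\,,\qquad
\Theta_X=\cT^{\mu\nu}\nabla_\mu X_\nu-\cL\,X(\log R)\,.
\end{equation}

\section{The Taub-NUT space}

For $M_6=\RR^{1,1}\times TN$ the data of the fibration are
\begin{equation}
g=-dt^2+d\sigma^2+U\,dx^idx^i\,,\qquad R=U^{-1/2}\,,\qquad \cF_{ij}=\varepsilon_{ijk}\pd_kU\,,
\end{equation}
with $U=\lambda^{-2}+N/r$ and $r=|\vec x|$. The singular locus is $W=\{r=0\}$. The smooth Taub-NUT space has $N=1$, and $N>1$ describes coincident centres. The rescaling $\vec x\to N\lambda^2\vec x$, $(t,\sigma)\to N\lambda(t,\sigma)$ removes both parameters from (\ref{eq:eom}). We may thus put
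\begin{equation}
U=1+\frac1r\,,\qquad u=\frac1{1+r}\,,\qquad w=\frac1U=1-u\,.
\end{equation}
Then $\sqrt{-g}/R=U^2$. We choose $\varepsilon^{t\sigma123}=1$ and set $\sigma^\pm=\frac12(t\pm\sigma)$, so that $\pd_\pm=\pd_t\pm\pd_\sigma$.

We decompose the field strength as
\begin{equation}
e=UF_{t\sigma}\,,\quad E_i=F_{ti}\,,\quad S_i=F_{\sigma i}\,,\quad B_i=\tfrac12\varepsilon_{ijk}F_{jk}\,,\quad P^\pm_i=F_{\pm i}=E_i\pm S_i\,.
\end{equation}
Norms and vector operations for these fields refer to the flat metric on $\RR^3$. Subscripts $r$ and $\perp$ denote radial and tangential parts. The components of (\ref{eq:eom}) are
\begin{equation}
\begin{gathered}
UD_\sigma e+D\cdot(UE)+\nabla U\cdot S=0\,,\qquad
UD_te+D\cdot(US)+\nabla U\cdot E=0\,,\\
U(D_tE-D_\sigma S)+D\times B-e\,\nabla U/U=0\,.
\end{gathered}
\end{equation}
The Bianchi identity gives $D\cdot B=0$, $D_tB=D\times E$, $D_\sigma B=D\times S$ and $D_tS-D_\sigma E=-D(e/U)$. Taking sums and differences, we obtain
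\begin{align}
D_-e&=D\cdot P^-\,, & D_+e&=-U^{-2}D\cdot(U^2P^+)\,,\label{eq:div}\\
D_-B&=D\times P^-\,, & D_+B&=D\times P^+\,,\label{eq:curl}\\
UD_+P^-&=De-D\times B\,, & UD_-P^+&=-U^2D(U^{-2}e)-D\times B\,.\label{eq:evol}
\end{align}
The energy density with respect to $d\sigma\,d^3x$ is $\rho=\cT_{tt}=\rho_0+\rho_++\rho_-$, where
\begin{equation}
\rho_0=\tfrac12\cT_{+-}=\tfrac12\big(|e|^2+|B|^2\big)\,,\qquad
\rho_\pm=\tfrac14\cT_{\pm\pm}=\tfrac14U|P^\pm|^2\,.
\end{equation}
Integrals written without a measure are taken with $d\sigma\,d^3x$.

By a \emph{regular solution} we mean a smooth connection on the part $t\geq0$ of $M_5\setminus W$ which solves (\ref{eq:eom}), has finite energy $\cE=\int\rho$ at $t=0$, and has Cartesian components $|F_{\mu\nu}|$ that are bounded on bounded sets. The last requirement is the condition at $W$ imposed in~\cite{Ohlsson}.\footnote{It holds for the reduction of any smooth $\U(1)$-invariant three-form on $M_6$. Indeed, $\pd_\varphi$ has length $O(r^{1/2})$ and the horizontal lifts of the $\pd_i$ have length $O(r^{-1/2})$. The part of the form with three legs along $TN$ vanishes at the fixed point by invariance, so it is $O(r^{1/2})$.} We use the equation only away from $W$, so nothing will depend on the form of a current supported on $W$. For abelian $G$, a bounded field has no flux through spheres around $W$. In that case we can work with $F$ alone, and regular solutions form a vector space.

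We will integrate (\ref{eq:noether}) over cones defined by
\begin{equation}
p=r+\tfrac32\,,\qquad y=\sqrt{\sigma^2+p^2}\,.
\end{equation}
Since $g(\nabla y,\nabla y)=(\sigma^2+wp^2)/y^2\leq1$, the vectors $\pd_t\pm\nabla y$ are future-directed and causal. Our vector fields will have the form $X=X^t\pd_t+X^\sigma\pd_\sigma+X^r\pd_r$, with coefficients that are smooth in $(t,\sigma,r)$ up to $r=0$ and with $X^r=O(r)$. They satisfy $\iota_X\cF=0$. For a regular solution, $\cT^r{}_\nu X^\nu=O(1/r)$, so the flux through a small tube $r=\delta$ is $O(\delta)$. The other integrands below are $O(r^{-2})$ and hence locally integrable. Thus $W$ gives no boundary term, and
\begin{equation}\label{eq:stokes}
\Big[\int_{y\leq L\pm t}\cT(\pd_t,X)\Big]_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!dt\int_{y\leq L\pm t}\Theta_X
=\pm\int_{\substack{y=L\pm t\\ t_1\leq t\leq t_2}}\cT(\pd_t\pm\nabla y,X)\,.
\end{equation}
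On the right the cone is parametrized by $(\sigma,\vec x)$.

For $X=\pd_+$ or $X=\pd_-$ we have $\Theta_X=0$. The integral of $\cT(\pd_t,X)$ is then non-increasing on shrinking cones and non-decreasing on expanding ones. Letting $L\to\infty$ in both statements shows that
\begin{equation}\label{eq:charges}
\cE_\pm=\frac12\int\cT(\pd_t,\pd_\pm)=\int\Big(\rho_\pm+\frac12\rho_0\Big)
\end{equation}
are conserved, and so is $\cE=\cE_++\cE_-$. It also follows that the energy in the region $y>L+t$ is non-increasing.

The \emph{chiral waves} of~\cite{Ohlsson,LambertOwen} are the connections gauge equivalent to
\begin{equation}\label{eq:chiral}
A=\frac{h(\sigma^+)}{1+r}\,d\sigma^+\,,
\end{equation}
where $h$ is smooth, square integrable and Lie algebra valued. They have $e=B=P^-=0$ and $P^+=hu^2\,\vec x/r$. They solve (\ref{eq:div})--(\ref{eq:evol}) and have energy $\pi\int|h|^2d\sigma^+$.

Conversely, consider a regular solution with $e=B=0$. The following argument is essentially that of~\cite{LambertOwen}, without the product ansatz and the condition $P^-=0$ used there. Each slice $\RR^3\setminus\{0\}$ of fixed $(t,\sigma)$ is simply connected, and the connection on it is flat. Parallel transport from a fixed base point gives a smooth gauge with $A_i=0$. Then $P^\pm=-\nabla A_\pm$, so $A_\pm$ are bounded near the origin. Since $U$ is harmonic, (\ref{eq:div}) becomes
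\begin{equation}
\Delta A_-=0\,,\qquad\Delta(UA_+)=0\qquad(r>0)\,.
\end{equation}
On almost every slice, $\nabla A_\pm$ are square integrable. On such a slice $A_-$ extends harmonically over the origin and must be constant. Also $UA_+=O(1/r)$, so $A_+={\rm const}+H/U$ with $H$ harmonic on all of $\RR^3$. A term $r^lY_{lm}$ in $H$ contributes a positive multiple of $l(l+1)\int r^{2l}U^{-2}dr$ to $\int|\nabla A_+|^2d^3x$. This is infinite for $l\geq1$, so $H$ is constant. By continuity, on every slice
\begin{equation}
A_-=A_-(t,\sigma)\,,\qquad A_+=h_0(t,\sigma)+h(t,\sigma)\,u\,.
\end{equation}
A gauge transformation independent of $\vec x$ removes $A_-$. The condition $e=0$ then reads $\pd_-h_0=\pd_-h=0$, and a gauge transformation depending only on $\sigma^+$ removes $h_0$. In view of (\ref{eq:charges}), we have shown the following.

\begin{proposition}\label{prop:chiral}
A regular solution with $e=B=0$ is a chiral wave. In particular, a regular solution with $\cE_+=0$ or $\cE_-=0$ is a chiral wave.
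\end{proposition}

\section{A monotonicity formula}

In flat space the vector field used in~\cite{OhTataru} is minus the gradient of the proper time from a point. We replace the proper time by the function $\tau$ below, and define in the region $t>y$
\begin{equation}\label{eq:X}
\tau=\sqrt{t^2-\sigma^2-\big(r+\tfrac32\big)^2}\,,\qquad
X=-\nabla\tau=\frac Z\tau\,,\qquad Z=t\pd_t+\sigma\pd_\sigma+f\pd_r\,.
\end{equation}
Here $f=wp=r(1+u/2)$. The shift by $\frac32$ is chosen so that $p^2$ has constant Laplacian on $TN$. The field $X$ is future-directed and timelike, and
\begin{equation}
\tau\,\nabla_\mu X_\nu=\nabla_\mu Z_\nu+\tau^{-2}Z_\mu Z_\nu\,.
\end{equation}
Along $\RR^{1,1}$ the tensor $\nabla Z$ equals the metric. On $(\RR^3,U\delta)$ it has a radial eigenvalue $c_r$ and a double tangential eigenvalue $c_\perp$. Put $c_0=Z(\log R)$. Using $U'/U=-u/r$ and $f'=1+u^2/2$, we find
\begin{equation}
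c_0=\frac u2+\frac{u^2}4\,,\qquad
c_r=f'-c_0=1-\frac u2+\frac{u^2}4\,,\qquad
c_\perp=\frac fr-c_0=1-\frac{u^2}4\,.
\end{equation}
Let $\hat r=U^{-1/2}\pd_r$ be the unit radial vector, and let $\cT_\perp$ be the trace of $\cT$ over the two tangential directions. Then (\ref{eq:noether}) gives
\begin{equation}\label{eq:Theta}
\tau\Theta_X=Q-\cT_{tt}+\tau^{-2}\cT(Z,Z)\,,\qquad
Q=\cT_{\sigma\sigma}+c_r\cT_{\hat r\hat r}+c_\perp\cT_\perp-c_0\cL\,.
\end{equation}
Each term of $Q$ is a linear combination of the quantities $\frac12|\xi|^2$, where $\xi$ runs over the seven components in the table below. The entries are the coefficients.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
\xi & e & \sqrt U E_r & \sqrt U E_\perp & \sqrt U S_r & \sqrt U S_\perp & B_r & B_\perp\\ \hline
\cT_{tt} & 1&1&1&1&1&1&1\\
\cT_{\sigma\sigma} & -1&1&1&1&1&-1&-1\\
\cT_{\hat r\hat r} & 1&-1&1&1&-1&-1&1\\
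\cT_\perp & 2&2&0&-2&0&2&0\\
\cL & 1&1&1&-1&-1&-1&-1\\ \hline
Q & 2-u-\frac{u^2}2 & 2-u^2 & 2-u & u^2 & u & u-\frac{u^2}2 & \frac{u^2}2
\end{array}
\end{equation*}
Since $0<u<1$, every entry in the last row is at least $u^2/2$. The only off-diagonal component that we need satisfies
\begin{equation}\label{eq:cross}
|\cT_{t\hat r}|\leq|e|\,|\sqrt U S_r|+|\sqrt U E_\perp|\,|B_\perp|\,.
\end{equation}

The background and $X$ are invariant under boosts of $\RR^{1,1}$, so it suffices to bound $\Theta_X$ at $\sigma=0$. With $z=p^2/\tau^2$ we have $t^2/\tau^2=1+z$ there, and (\ref{eq:Theta}) becomes
\begin{equation}
\tau\Theta_X=Q+z\,(\cT_{tt}+w\cT_{\hat r\hat r})+2\sqrt{wz(1+z)}\;\cT_{t\hat r}\,.
\end{equation}
We claim that $\tau\Theta_X-\frac14u^2\cT_{tt}$ is non-negative. The components $E_r$, $S_\perp$ and $B_r$ do not occur in (\ref{eq:cross}), and their coefficients are at least $u^2/4+zu>0$. The other four form the pairs $(e,\sqrt US_r)$ and $(\sqrt UE_\perp,B_\perp)$. Each pair $(\xi_1,\xi_2)$ contributes at least
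\begin{equation}\label{eq:pair}
\tfrac12a_1|\xi_1|^2+\tfrac12a_2|\xi_2|^2-2\sqrt{wz(1+z)}\,|\xi_1||\xi_2|\,,\qquad a_j=m_j+z(1+w)\,,
\end{equation}
where $m_j\geq0$ is the entry in the last row minus $u^2/4$. For both pairs the table gives $m_1+m_2=2-u=1+w$. Therefore
\begin{equation}
a_1a_2=m_1m_2+(1+w)^2z(1+z)\geq4wz(1+z)\,,
\end{equation}
so (\ref{eq:pair}) is non-negative, which proves the claim. Boosting back to general $\sigma$ replaces $\pd_t$ by the unit vector along $t\pd_t+\sigma\pd_\sigma$. We arrive at the following pointwise bound.

\begin{proposition}\label{prop:mono}
In the region $t>y$, the vector field (\ref{eq:X}) satisfies
\begin{equation}\label{eq:mono}
\Theta_X\geq\frac{1}{4\tau(1+r)^2}\Big(\rho_0+\frac{t+\sigma}{t-\sigma}\,\rho_++\frac{t-\sigma}{t+\sigma}\,\rho_-\Big)\,.
\end{equation}
\end{proposition}

We now turn (\ref{eq:mono}) into a decay estimate. For a non-negative function of time, define the logarithmic average
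\begin{equation}
\Av\phi=\limsup_{T\to\infty}\frac1{\log T}\int_1^T\phi(t)\,\frac{dt}t\,.
\end{equation}
It is subadditive, and for bounded $\phi$ it is invariant under time translations. The quantity that we will estimate is
\begin{equation}\label{eq:D}
\cD(t)=\int\frac1{(1+r)^2}\Big(\rho_0+\frac{1+\beta}2\rho_++\frac{1-\beta}2\rho_-\Big)\,,\qquad
\beta=\frac{\sigma}{\max(t,|\sigma|)}\,.
\end{equation}

The field $X$ is singular on the boundary of its cone. As in~\cite{OhTataru,SterbenzTataru}, we deal with this by moving its tip into the past. Fix $L\geq2$, write $s=t+L$, and consider the cone $y\leq s$. By (\ref{eq:stokes}), the total energy flux into this cone is at most $\cE$. The flux $\Phi(T)$ that enters after $s=T$ therefore tends to zero as $T\to\infty$.

For $T\geq L$, let $X_T$ be the field (\ref{eq:X}) with $t$ replaced by $s+T$. Fix $\Lambda>1$. In the region $y\leq s$, $T\leq s\leq\Lambda T$ we have
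\begin{equation}
T(2s+T)\leq\tau^2\leq4s^2\,,\qquad
\frac{s+T\pm\sigma}{s+T\mp\sigma}\geq\frac{s\pm\sigma}{2s}\,.
\end{equation}
The time component $\gamma=(s+T)/\tau$ of $X_T$ is thus at most $\sqrt{\Lambda+1}$ in this region, and at most $2/\sqrt3$ at $s=T$. The vector $2\gamma\pd_t-X_T$ is future-directed and causal. Hence $0\leq\cT(Y,X_T)\leq2\gamma\,\cT(Y,\pd_t)$ for every future-directed causal $Y$.

Let $\cD_L(s)$ be the integral (\ref{eq:D}) restricted to $y\leq s$, with $\beta$ replaced by $\sigma/s$. By Proposition~\ref{prop:mono}, $\int_{y\leq s}\Theta_{X_T}\geq\cD_L(s)/(8s)$. We insert $X_T$ in (\ref{eq:stokes}) and drop the non-negative term at $s=\Lambda T$. Since $32/\sqrt3<19$, this gives
\begin{equation}\label{eq:block}
\int_T^{\Lambda T}\cD_L(s)\,\frac{ds}s\leq19\,\cE+16\sqrt{\Lambda+1}\;\Phi(T)\,.
\end{equation}
The first term does not depend on $\Lambda$. Summing (\ref{eq:block}) over $T=L,\Lambda L,\Lambda^2L,\dots$ and using $\Phi\to0$, we get $\Av\cD_L\leq19\cE/\log\Lambda$. As $\Lambda$ is arbitrary, $\Av\cD_L=0$.

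It remains to remove $L$. Let $\eta_L$ be the initial energy in the region $y>L$. It bounds the energy outside the cone at all later times. Inside the cone we have $|\beta-\sigma/s|\leq L/t$. Thus
\begin{equation}\label{eq:compare}
\cD(t)\leq\cD_L(t+L)+\frac{L\cE}{2t}+\eta_L\,.
\end{equation}
It follows that $\Av\cD\leq\eta_L$, which tends to zero as $L\to\infty$. If $\eta_L=0$ for some $L$, then $\Phi=0$. In that case we may take $T=L$ and $\Lambda\to\infty$ in (\ref{eq:block}), and integrate (\ref{eq:compare}) using $1/t\leq2/s$ for $t\geq L$. This proves our first main result.

\begin{theorem}\label{thm:decay}
For every compact $G$ and every regular solution, $\Av\cD=0$. In particular, for all $a>0$ and $0<\kappa<1$,
\begin{equation}\label{eq:local}
\Av\int_{r<a}\big(|e|^2+|B|^2\big)=0\,,\qquad
\Av\int_{r<a,\;|\sigma|<\kappa t}\rho=0\,.
\end{equation}
If the initial field strength is supported in $y\leq L$, where $L\geq2$, then moreover $\int_L^\infty\cD(t)\,dt/t\leq40\,\cE$.
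\end{theorem}

\section{Localized solutions}

Theorem~\ref{thm:decay} allows energy to remain near $W$ only in $P^+$ at $\sigma/t\approx-1$ and in $P^-$ at $\sigma/t\approx1$. So far the two directions have appeared symmetrically, since the topological term dropped out of (\ref{eq:noether}). The chirality comes from the difference between the two equations in (\ref{eq:div}). We exploit it through two inequalities on the slices of fixed $(t,\sigma)$.

Let $Y$ be a smooth adjoint-valued vector field with compact support in $\RR^3\setminus\{0\}$. Two integrations by parts show that the integrals of $|DY|^2$ and of $|D\cdot Y|^2+|D\times Y|^2$ differ by a curvature term. The bound $|\nabla|Y||\leq|DY|$ and Hardy's inequality then give
\begin{equation}\label{eq:ellminus}
\int\frac{|Y|^2}{4r^2}\,d^3x\leq\int\Big(|D\cdot Y|^2+|D\times Y|^2+C|B||Y|^2\Big)d^3x\,.
\end{equation}
The constant $C$ depends only on the Lie algebra with its inner product, and $C=0$ for abelian $G$. The counterpart for the other chirality, with $q=(1+r)^2Y_r$, is
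\begin{multline}\label{eq:ellplus}
\int\Big(U^2|Y_\perp|^2+u^2|Dq|^2\Big)d^3x\\
\leq\int u^{-2}\Big(|U^{-2}D\cdot(U^2Y)|^2+|D\times Y|^2+C|B||Y|^2\Big)d^3x\,.
\end{multline}
To prove it, pull $Y$ back to the sphere of radius $r$, and regard the result as a one-form $\alpha$ on the unit sphere. Then $|\alpha|=r|Y_\perp|$. Let $\hat D$, $\dv$ and $\curl$ be the gauge covariant operators on the unit sphere. Since $rU=1/u$, the first two terms on the right of (\ref{eq:ellplus}) equal
\begin{equation}\label{eq:polar}
\int\Big(U^{-2}\big|D_rq+U^2\dv\alpha\big|^2+u^{-2}\big|D_r\alpha-u^2\hat Dq\big|^2+U^2|\curl\alpha|^2\Big)dr\,d\Omega\,.
\end{equation}
The weights cancel in the cross terms, which add up to
\begin{equation}
2\int\Big(\langle D_rq,\dv\alpha\rangle-\langle D_r\alpha,\hat Dq\rangle\Big)dr\,d\Omega
=2\int\big\langle\alpha,[D_r,\hat D]q\big\rangle\,dr\,d\Omega\,.
\end{equation}
This is bounded in absolute value by $C\int u^{-2}|B||Y|^2d^3x$. The Bochner formula on the unit sphere gives
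\begin{equation}
\int\big(|\dv\alpha|^2+|\curl\alpha|^2\big)d\Omega\geq\int\big(1-Cr^2|B|\big)|\alpha|^2d\Omega\,.
\end{equation}
After multiplication by $U^2$ and integration over $r$, this yields the term $U^2|Y_\perp|^2$ and a curvature term of the same form as before. The squares of the derivatives of $q$ in (\ref{eq:polar}) add up to $\int u^2|Dq|^2d^3x$. Dropping the remaining term $u^{-2}|D_r\alpha|^2$ proves (\ref{eq:ellplus}).

Write $v=(e,B)$. Let $\|\cdot\|$ be the norm of $L^2(d\sigma\,d^3x)$, and let $\|\cdot\|_b$ be its restriction to $r<b$. We call a regular solution \emph{uniformly bounded} if
\begin{equation}\label{eq:bounded}
\sup_{t\geq0}\Big(\|E\|_{L^\infty}+\|S\|_{L^\infty}+\|D_+^2v\|+\|D_-^2v\|\Big)<\infty\,.
\end{equation}
The bound need not be small. For such a solution the decay of $v$ passes to $D_\pm v$, as follows. For fixed $\vec x$ and a compactly supported cutoff $\zeta(t,\sigma)$, integration by parts gives
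\begin{equation}
\int\zeta^2|D_\pm v|^2\,dt\,d\sigma\leq\int\Big(2\zeta^2|v||D_\pm^2v|+4(\pd_\pm\zeta)^2|v|^2\Big)dt\,d\sigma\,.
\end{equation}
We integrate over $r<b$ and remove the cutoff in $\sigma$. For integers $n\geq1$ this gives
\begin{equation}
\int_n^{n+1}\|D_\pm v\|_b^2\,dt\leq K\int_{n-1}^{n+2}\|v\|_b\,dt\,,
\end{equation}
with $K$ independent of $n$. By (\ref{eq:local}) and the Cauchy-Schwarz inequality, $\Av\|v\|_b=0$. Summing over $n$ with weight $1/n$, we conclude that
\begin{equation}\label{eq:Dv}
\Av\|D_\pm v\|_b^2=0\qquad\text{for every }b\,.
\end{equation}

Now fix $a>0$ and $\epsilon>0$. Since $\int u\,dr$ diverges, there is a smooth cutoff $\chi(r)$ with $|\chi'|\leq\epsilon u$ that equals one for $r\leq a$ and vanishes beyond some radius $b$. We apply (\ref{eq:ellminus}) to $\chi P^-$ and (\ref{eq:ellplus}) to $\chi P^+$. This requires a second cutoff at $r\sim\delta$. Because $P^\pm$ are bounded near $W$, its derivative contributes $O(\delta)$ on each slice, and we remove it before integrating over $\sigma$. By (\ref{eq:div}) and (\ref{eq:curl}), the divergences and curls of $P^\pm$ that occur are the components of $D_\pm v$, up to sign. The curvature terms are bounded by a constant times $\|P^\pm\|_{L^\infty}\|P^\pm\|\,\|B\|_b$. With $q=(1+r)^2P^+_r$ we obtain
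\begin{multline}
\int_{r<a}\Big(\frac{|P^-|^2}{4r^2}+U^2|P^+_\perp|^2+u^2|Dq|^2\Big)\\
\leq K_b\Big(\|D_+v\|_b^2+\|D_-v\|_b^2+\|v\|_b\Big)+K_0\,\epsilon^2\cE\,,
\end{multline}
where $K_b$ is independent of time and $K_0$ is a numerical constant. By (\ref{eq:Dv}), the average of the left side is at most $K_0\epsilon^2\cE$. Since $\epsilon$ is arbitrary, it vanishes. On $r<a$ we have $U\leq a(1+a)/r^2$, so the left side controls $\rho_-$ as well as $U|P^+_\perp|^2$.

For abelian $G$ these two quantities decay without the assumption (\ref{eq:bounded}). The curvature terms are absent, so the $L^\infty$ bounds are not used. Let $F_\delta$ be the average of the translates $F(t+t',\sigma+\sigma',\vec x)$ against a smooth probability density supported in $0<t',\sigma'<\delta$. This is a regular solution, and its norms $\|\pd_\pm^2v_\delta\|$ are bounded in time by energy conservation. The argument above thus applies to $F_\delta$. At $t=0$ the translates converge pointwise to $F$ and all have energy $\cE$, so they converge in the energy norm. Hence the conserved energy of $F-F_\delta$ tends to zero with $\delta$, and the decay carries over to $F$. Together with (\ref{eq:local}), this proves the following.

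\begin{theorem}\label{thm:relax}
Consider a regular solution, and assume that it is uniformly bounded or that $G$ is abelian. Then for every $a>0$
\begin{equation}\label{eq:relax}
\Av\int_{r<a}\Big(\rho_0+\rho_-+U|P^+_\perp|^2\Big)=0\,.
\end{equation}
If the solution is uniformly bounded, then also
\begin{equation}
\Av\int_{r<a}\big|D\big((1+r)^2P^+_r\big)\big|^2=0\,.
\end{equation}
\end{theorem}

In other words, only the component $F_{+r}$ survives near $W$, and $(1+r)^2F_{+r}$ becomes covariantly constant on $\RR^3$. This is the profile (\ref{eq:chiral}). The spherical symmetry and the vanishing mass that were assumed in~\cite{Ohlsson} thus follow from the dynamics.

We can now classify the solutions that do not radiate. We say that a regular solution is \emph{localized at $W$} if
\begin{equation}\label{eq:localized}
\lim_{a\to\infty}\Av\int_{r>a}\rho=0\,.
\end{equation}
We call it a \emph{lump} if, for some function $\sigma_0(t)$, the energy outside the region $r+|\sigma-\sigma_0(t)|\leq a$ tends to zero as $a\to\infty$, uniformly in $t\geq0$. Every chiral wave is a lump, and every lump is localized at $W$.

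Suppose first that a solution is localized at $W$ and satisfies (\ref{eq:relax}). By (\ref{eq:charges}), at every time
\begin{equation}
\cE_-\leq\int_{r<a}(\rho_0+\rho_-)+\int_{r>a}\rho\,.
\end{equation}
Averaging and letting $a\to\infty$ gives $\cE_-=0$. The solution is then a chiral wave by Proposition~\ref{prop:chiral}.

Next, consider any solution localized at $W$, with no assumption of uniform bounds. Let $\cD_0$ be the integral (\ref{eq:D}) without the factor $(1+r)^{-2}$. Then $\cD_0\leq(1+a)^2\cD+\int_{r>a}\rho$, so $\Av\cD_0=0$ by Theorem~\ref{thm:decay}. There are thus times $t_n\to\infty$ with $\cD_0(t_n)\to0$. Fix $0<\kappa<1$. Along this sequence the integral of $\rho_0$ tends to zero, as do those of $\rho_+$ over $\sigma\geq-\kappa t_n$ and of $\rho_-$ over $\sigma\leq\kappa t_n$. The conservation laws (\ref{eq:charges}) then give
\begin{equation}\label{eq:split}
\int_{\sigma<-\kappa t_n}\rho_+\longrightarrow\cE_+\,,\qquad
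\int_{\sigma>\kappa t_n}\rho_-\longrightarrow\cE_-\,.
\end{equation}
An interval of length $2\kappa t_n$ cannot meet both of these regions. If such intervals contain all of the energy in the limit, one of $\cE_\pm$ must vanish, and Proposition~\ref{prop:chiral} applies again. For a lump we can take the intervals centred at $\sigma_0(t)$. This completes the proof of the classification.

\begin{theorem}\label{thm:class}
For every compact $G$, the lumps are exactly the chiral waves (\ref{eq:chiral}). More generally, a regular solution localized at $W$ is a chiral wave if any one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is abelian;
\item[(b)] the solution is uniformly bounded;
\item[(c)] for some $0<\kappa<1$ there are intervals $I(t)$ of length $2\kappa t$ such that the energy in the region $\sigma\notin I(t)$ tends to zero as $t\to\infty$.
\end{enumerate}
\end{theorem}

As an application, suppose that the energy density of a regular solution satisfies $\rho(t+T,\sigma+\ell,\vec x)=\rho(t,\sigma,\vec x)$ for some $T>0$ and some $\ell$. For $0\leq t\leq T$, the energy in $y>L+T$ is at most $\eta_L$. The solution is therefore a lump, and hence a chiral wave. Since $h$ is square integrable, it vanishes unless $\ell=-T$. This excludes non-trivial static solutions, time-periodic solutions, moving breathers and all travelling waves other than (\ref{eq:chiral}).

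Finally, we return to the abelian Fourier modes considered in~\cite{Ohlsson}. Let $F=\exp(ik\sigma-i\omega t)\hat F(\vec x)$ be a non-zero solution with real $(\omega,k)\neq(0,0)$. Assume that $\hat F$ is smooth away from the origin, bounded near it, and of finite energy per unit length. Some arc of the boost orbit of $(\omega,k)$ is parametrized by the momentum. Superpose the boosted modes on this arc with a smooth compactly supported amplitude. The real and imaginary parts of this packet are regular solutions. By Plancherel's theorem, the sum of their densities $\int\rho\,d\sigma$ is independent of time at each $\vec x$, so both are localized at $W$. Theorem~\ref{thm:class}(a) and Fourier inversion show that $\omega=-k$ and that $\hat F$ has the chiral profile. In particular, modes of non-zero mass cannot be both regular and exponentially localized, contrary to a remark in the concluding section of~\cite{Ohlsson}. For fields that are smooth on $TN$, this linear statement also follows from~\cite{HHM,ACCL}.

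\section{Summary and conclusion}

We have studied the non-linear gauge field equation of $(2,0)$ theory reduced on the Taub-NUT fibration, with the regularity condition of~\cite{Ohlsson} at $W$. For any compact gauge group, the chiral waves are the only lumps. For every regular solution, the energy that remains near $W$ moves along it at the speed of light, in the sense of logarithmic time averages. If the solution is uniformly bounded, this energy moves in one direction only and has the profile of the harmonic two-form.

All of these statements follow from the inequality (\ref{eq:mono}). Its control of the magnetic field is an effect of the fibration: the coefficients of $B$ in $Q$ vanish as $u\to0$, and for constant $U$ the classification is false because of instantons. The absence of such solitons here agrees with the brane picture. An instanton particle is a D0-brane, and it is repelled by the D6-brane at $W$ (see for example~\cite{Taylor}).

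Our results concern solutions that exist for all positive times, and we have not addressed blow-up in finite time. Nor have we shown that the averages in Theorems~\ref{thm:decay} and~\ref{thm:relax} can be replaced by limits. For non-abelian $G$ we do not know whether (\ref{eq:localized}) alone forces a chiral wave. By Theorem~\ref{thm:class} and (\ref{eq:split}), a counterexample would have to violate (\ref{eq:bounded}) and also split into two parts that separate at the speed of light. It would be interesting to include the scalar fields, and to treat several separated centres, where the radial vector field used here is no longer available.

\end{document}
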